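# The QED Meson as an Isolated Particle in Anisotropic Compact QED in (3+1)D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark-antiquark states confined by the compact QED interaction have been proposed as an explanation of the X17 and E38 particles. The proposal joins Polyakov's transverse confinement to Schwinger's longitudinal confinement by assuming that the gauge field stays in a rigid tube. We remove this assumption in an anisotropic (3+1)D theory, in which massless quarks move longitudinally and all components of the gauge field fluctuate. For strong transverse coupling and arbitrarily weak longitudinal coupling, we prove that transverse Wilson loops obey an area law and that the low-energy spectrum of the gauge field consists of the vacuum and one isolated meson band. The energy of the meson at rest is exactly the Schwinger mass, and we obtain its transverse dispersion. There is one such band for any number of flavors, and it is odd under charge conjugation, so it cannot account for both X17 and E38.

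## 1 Introduction

The X17 signal [1], the E38 signal [2] and the excess of soft photons in hadron production [3] suggest neutral states with masses of tens of MeV. Wong has proposed that these states are QED mesons, made of a light quark and a light antiquark confined by the QED interaction [4]. In [5] he described how they could form in (3+1)D. Polyakov's mechanism [6] confines the gauge field transversely, the confined field is stretched into a tube, and the tube is replaced by a string. Schwinger's mechanism [7] then produces a massive boson on the string.

The stretching and the replacement by a string are assumptions. Wong and Koshelkin [8] later derived the longitudinal equations from the (3+1)D action, but they again take the transverse confinement as input, as does the review [9]. It has remained unknown whether the boson survives as an isolated particle when the field can leave the tube.

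Each ingredient is established separately. Compact QED in (2+1)D confines static charges at every coupling, for the Villain action [10] and for the Wilson action [11]. Isolated particles have been constructed in lattice gauge theories at strong coupling, with no quarks or with a small hopping parameter [12]. Those particles are heavy in lattice units, whereas a QED meson is made of massless quarks and is light in these units. The transverse lattice [13] is a natural setting for a combination of the two mechanisms. It has been applied to non-compact QED [14], and to large-$N$ QCD in the limit of infinite transverse coupling [15].

We prove here that the two mechanisms do combine, on a transverse lattice with compact links and a finite, strong transverse coupling. We keep two idealizations of [5]: the quarks are massless, and their transverse motion is frozen. We make no assumption on the shape of the gauge field. The estimates are uniform as the longitudinal coupling and the meson mass tend to zero.

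## 2 Can a QED meson exist in (3+1)D?

We work in Euclidean space-time with lattice spacing $a=1$. To each transverse site $n=(x^1,x^2)\in\mathbb Z^2$ we attach a tube, whose world sheet is the continuum $(x^0,x^3)$ plane. It carries a gauge field $A^n_\mu$, $\mu=0,3$, and massless quarks with integer charges $q_f$, not all zero. Each color is counted as a separate species $f$. The longitudinal action is

$$S_\parallel=\sum_n\int dx^0dx^3\Big[\frac{(F^n_{03})^2}{2g^2}+\sum_f\bar\psi^n_f\gamma^\mu(\partial_\mu-iq_fA^n_\mu)\psi^n_f\Big].\tag{1}$$

We integrate out the quarks with Schwinger's exact determinant [7], to which each species contributes $\exp[-(q_f^2/2\pi)\int F_{03}(-\Delta)^{-1}F_{03}]$. Equation (1) then defines independent Gaussian fields $F^n_{03}$ with covariance

$$g^2\Big(1-\frac{M^2}{-\Delta+M^2}\Big),\qquad M^2=\frac{g^2}{\pi}\sum_fq_f^2 .\tag{2}$$

Note that $g^2\le\pi M^2$.

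We next join the tubes by compact links. Each transverse link of $\mathbb Z^4$ carries an angle $\theta_{x,i}$, $i=1,2$. The angle of a longitudinal link is the line integral of $A^n$ along it. Let $F_p$ be the oriented sum of the angles around a plaquette $p$. In a finite box $\Lambda$ we add the compact action

$$S_\perp=\sum_{p\subset\Lambda,\ p\text{ not of type }(03)}\kappa_p\,(1-\cos F_p).\tag{3}$$

Here $\kappa_p$ equals $\kappa_e$ for the $(0i)$ plaquettes, $\kappa_m$ for the $(3i)$ plaquettes and $\kappa_\perp$ for the $(12)$ plaquettes. These numbers are nonnegative, and we call their maximum $\kappa$. Small $\kappa$ means strong transverse coupling. The gauge action is thus that of Eq. (1) of [5], with direction-dependent couplings and with the $(03)$ plaquettes replaced by their continuum form.

We label the $(03)$ plaquettes by $P\in\mathbb Z^4$ and write $\Phi_P=\int_PF_{03}$ for the longitudinal electric field on $P$. By gauge invariance, the integral of $e^{-S_\perp}$ over the transverse links is a function $e^{-V_\Lambda(\Phi)}$ of these variables. It is even in $\Phi$. A *local observable* is a polynomial in finitely many $\Phi_P$ and $e^{\pm iF_p}$, which includes all Wilson loops. We write $\langle f;f'\rangle=\langle ff'\rangle-\langle f\rangle\langle f'\rangle$, and $\tau_x$ denotes translation by $x$.

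The model contains the two ingredients of [5] as an exact limit. If $\kappa_m=0$, a shift of the transverse angles removes $A_0$ from Eq. (3), so $V_\Lambda$ is constant. The theory is then a product of Schwinger models and of (2+1)D compact gauge theories. For $\kappa_e=\kappa_\perp$, the latter obey an area law at every coupling [11]. For $\kappa_m>0$ the product structure is lost, and the electric field can move from tube to tube. Our result covers this case.

**Theorem.** *There is an absolute constant $0<\kappa_*<1/12$ such that the following holds for all $\kappa\le\kappa_*$ and $0<M\le1/2$.*

*(a) Expectations of local observables converge as $\Lambda\uparrow\mathbb Z^4$. The limit is translation invariant and reflection positive in time. An $R\times T$ Wilson loop $W$ in a $(0i)$ plane obeys*

$$|\langle W\rangle|\le(12\kappa)^{RT}.\tag{4}$$

*(b) There is a real-analytic function $E(\mathbf p)$, defined for $|p_3|\le3M/4$ and all $p_1,p_2$, such that for all local observables $f,f'$, all $\mathbf p\in[-\pi,\pi]^3$ and all integers $t\ge0$,*

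$$\sum_{\mathbf x}e^{-i\mathbf p\cdot\mathbf x}\langle f;\tau_{(t,\mathbf x)}f'\rangle=Z_{ff'}(\mathbf p)\,e^{-E(\mathbf p)t}+O(e^{-6Mt/5}).\tag{5}$$

*The first term is absent for $|p_3|>3M/4$. Otherwise $Z_{ff'}$ has rank one as a bilinear form, and it is nonzero for $f=f'=\Phi_P$. The remainder is uniform in $\mathbf p$.*

*(c) The dispersion relation is*

$$E^2=p_3^2+M^2\Big[1-\frac{g^2\kappa_e^2\kappa_m^2}{2}\sum_{i=1,2}\sin^2\frac{p_i}{2}+O\big(g^2\kappa^4(\kappa+M^2)\big)\Big],\tag{6}$$

*with an absolute constant in the error term. For $p_1=p_2=0$, one has exactly $E^2=p_3^2+M^2$.*

Reflection positivity provides a Hilbert space, generated by the local observables, and a self-adjoint transfer operator $\mathcal T$ with $\mathcal T^2=e^{-2H}$ [16]. When $f$ is the time reflection of $\overline{f'}$, the left side of Eq. (5) is the $t$-th moment of a spectral measure of $\mathcal T$ at momentum $\mathbf p$. By Stieltjes inversion, the only part of this measure outside $[-e^{-6M/5},e^{-6M/5}]$ is an atom at $e^{-E(\mathbf p)}$.

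It follows that *the spectrum of $H$ below $6M/5$ consists of a unique vacuum and one nondegenerate band $E(\mathbf p)$*. This band is the QED meson. It is stable, because nothing else in the spectrum lies at its energy, and the mass gap is $M[1-O(g^2\kappa^4)]$.

We prove the theorem in the next two sections. The letter $C$ denotes absolute constants unless a subscript shows otherwise, and distances on $\mathbb Z^4$ are $\ell^1$ distances.

## 3 How is the gauge field confined transversely?

We first prove Eq. (4), using the slicing idea of Durhuus and Fröhlich [17]. Take the loop in the $(01)$ plane, with side $R$ along $x^1$. Fix the fields $A^n$ and the angles $\theta_{x,2}$. The angles $\theta_{x,1}$ with different values of $x^1$ are then independent. For each $x^1$ they form a three-dimensional rotor model with bond weights $e^{\kappa_b\cos(\theta-\theta'+\alpha_b)}$, where the $\alpha_b$ are fixed phases.

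Write each weight as $e^{-\kappa_b}(1+y_b)$, with $0\le y_b\le e^{2\kappa}-1$, and expand. Call a bond open when the term $y_b$ is chosen. Given the angles, the bonds are open independently, with probabilities at most $1-e^{-2\kappa}\le2\kappa$. Given the open bonds, each connected cluster can be rotated freely.

The correlation of two rotors at distance $T$ is therefore bounded by the probability of an open self-avoiding path of length $T$ from the first one. This is at most $6\cdot5^{T-1}(2\kappa)^T\le(12\kappa)^T$. Up to a phase, the conditional average of the loop is a product of $R$ such correlations. This proves Eq. (4) in every box containing the loop.

We need in addition to know how the transverse links act on the longitudinal field. Let $K(\Phi)$ be the Hessian matrix of $V_\Lambda$. For a product $W$ of plaquette phases located near $x_W$, let $\widetilde W(\Phi)$ be its average at fixed $\Phi$.

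**Lemma 1.** *For $\kappa$ below an absolute constant, the following bounds hold uniformly in $\Lambda$ and in real $\Phi$.*

*(i) $\sum_{P'}|K_{PP'}|\,e^{|P-P'|}\le\delta$, where $\delta=C\kappa^4$. The Hessian of $V_\Lambda-V^{(4)}$ obeys the same bound with $C\kappa^5$, where*

$$V^{(4)}=-\frac{\kappa_e^2\kappa_m^2}{8}\sum_{P,i}\cos(\Phi_P-\Phi_{P+e_i})\tag{7}$$

*and the sum runs over the pairs contained in $\Lambda$.*

*(ii) $|\partial_P\widetilde W|\le C_We^{-2|P-x_W|}$. The covariance of $W$ and $W'$ at fixed $\Phi$ is at most $C_{W,W'}e^{-2|x_W-x_{W'}|}$ in modulus. The constants do not change under translations of $W$ or $W'$.*

*(iii) For $\Lambda\subset\Lambda'$, one has $|\partial_P(V_{\Lambda'}-V_\Lambda)|\le Ce^{-\operatorname{dist}(P,\Lambda^c)}$ and $|\widetilde W_{\Lambda'}-\widetilde W_\Lambda|\le C_We^{-\operatorname{dist}(x_W,\Lambda^c)}$.*

*Proof.* Expand the product of the factors $1+(e^{\kappa_p\cos F_p}-1)$. A polymer $\gamma$ is a set of plaquettes connected through common transverse links. Each plaquette has at most 20 such neighbors. Up to a constant, $e^{-V_\Lambda}$ is the partition function of polymers that share no transverse link, with activities

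$$\zeta(\gamma)=\int\prod\frac{d\theta}{2\pi}\prod_{p\in\gamma}\big(e^{\kappa_p\cos F_p}-1\big).$$

The Kotecký–Preiss theorem [18] gives an absolute $\rho_0>0$ with the following property. If $|\zeta(\gamma)|\le\rho^{|\gamma|}$ with $\rho\le\rho_0$, then $V_\Lambda$ is a constant plus a sum of terms $v_\Gamma$ over connected clusters of polymers, and

$$|v_\Gamma|\le b_\Gamma\,\rho^{|\Gamma|},\qquad\sum_{\Gamma\ni p}b_\Gamma\,\rho_0^{|\Gamma|}e^{6|\Gamma|}\le1 .\tag{8}$$

Here $|\Gamma|$ counts plaquettes with multiplicity, and the $b_\Gamma$ are combinatorial coefficients.

Each $v_\Gamma$ is gauge invariant, and the smallest box containing $\Gamma$ has diameter at most $2|\Gamma|$. Choose an axial gauge in each sheet of this box. Every longitudinal link angle is then a sum of the $\Phi_P$ in the box, with coefficients $0$ or $\pm1$. Shifting two of the $\Phi_P$ by complex numbers of modulus at most 1 changes each $F_p$ by at most 4. Equation (8) thus holds for these complex fields, with $\rho=e^{\kappa\cosh4}-1$. By Cauchy's estimate, the first and second derivatives of $v_\Gamma$ are bounded by $2b_\Gamma\rho^{|\Gamma|}$.

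We now find the smallest polymers whose activity depends on $\Phi$. Expand each plaquette factor in Fourier modes. The $\theta$ integral vanishes unless every transverse link of a plaquette with a nonzero mode lies in another such plaquette. Two plaquettes share at most one link, so a $(12)$ plaquette would need four partners.

For $|\gamma|\le4$, therefore, only $(0i)$ and $(3i)$ plaquettes carry nonzero modes. These plaquettes are the edges of square grids whose vertices are the transverse links, and they must contain a cycle. The only possibility is the set of four side faces of the cube between $P$ and $P+e_i$. Its activity is a constant plus

$$2(\kappa_e/2)^2(\kappa_m/2)^2\cos(\Phi_P-\Phi_{P+e_i})+O(\kappa^6).$$

This gives Eq. (7), and all other $\Phi$-dependent clusters have $|\Gamma|\ge5$.

To obtain (i), sum the derivative bounds with Eq. (8). The factor $e^{6|\Gamma|}$ absorbs the exponential weight and the polynomial number of positions of $P$ and $P'$ in the box.

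For (ii), treat $e^{zW}$ and $e^{z'W'}$ as two additional plaquette factors. The expansion still converges when $|z|$ and $|z'|$ are below a constant that depends only on the shapes of $W$ and $W'$. Differentiating at $z=z'=0$ expresses $\widetilde W$ as a sum over clusters containing $W$, and the covariance as a sum over clusters containing both. Cauchy's estimate and Eq. (8) give (ii).

The differences in (iii) involve only clusters that are not contained in $\Lambda$, and are bounded in the same way. ∎

The lemma bounds the Hessian with respect to the field strength, and not merely with respect to the potential. This is why $\kappa_*$ will not depend on $M$.

## 4 How can the meson survive the coupling between the tubes?

We use the covariance representation of Helffer and Sjöstrand [19], exponential weights as in Combes and Thomas [20], and Sjöstrand's reduction to constant vectors [21]. The new step is the estimate of Lemma 2, which is uniform in the mass.

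**A convex representation.** Replace each sheet by a large square piece of a lattice of spacing $\eta$, where $1/\eta$ is an integer. Put a real variable $A_l$ on each link, and let $dA$ be the lattice curl. Scalar products on this fine lattice carry the weight $\eta^2$. Write $\Phi=DA$ with $D=\Pi d$, where $\Pi$ averages over unit plaquettes, so that $\|\Pi\|\le1$. Consider the measure with action

$$S(A)=\frac{\|dA\|^2+M^2\|A\|^2}{2g^2}+V_\Lambda(DA).\tag{9}$$

Without $V_\Lambda$, the covariance of $dA$ is $g^2dd^*(dd^*+M^2)^{-1}$, and $dd^*$ is the Dirichlet lattice Laplacian. Let the squares grow and then let $\eta\to0$. The covariance $G_0$ of $\Phi$ then converges to the one given by Eq. (2). Since $V_\Lambda$ is bounded and involves finitely many $\Phi_P$, all expectations converge to those of our model. It suffices to prove bounds for Eq. (9) that are uniform in this regularization.

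We choose $\kappa_*$ so that $g^2\delta\le1/360$, which is possible because $g^2\le\pi/4$. Lemma 1 then gives $S''\ge M^2/g^2$.

Let $L=-\Delta_A+\nabla S\cdot\nabla$, which is self-adjoint and nonnegative for the measure $e^{-S}dA$. The Brascamp–Lieb inequality [22] states that $L\ge M^2/g^2$ on functions of mean zero. On vector-valued functions define

$$\mathcal A=L+S''=L+g^{-2}(d^*d+M^2)+D^*KD .$$

The Helffer–Sjöstrand formula [19], for smooth functions of $\Phi$ with polynomially bounded gradients, reads

$$\langle h;h'\rangle=(\nabla_\Phi h,\ R_1\nabla_\Phi h'),\qquad R_1=D\mathcal A^{-1}D^* .\tag{10}$$

For vector-valued functions, scalar products and norms include the average over $A$. Let $Q$ project on functions of mean zero, and put $R_2=DQ(Q\mathcal AQ)^{-1}QD^*$. For $j=1,2$ define

$$\mathcal S_j=\{s\in\mathbb R^4:\ s_0^2+s_3^2\le8jM^2/9,\ \ |s_1|\le1,\ |s_2|\le1\}.$$

Let $U$ denote multiplication by $e^{s\cdot x}$, where $x$ is the center of a link or plaquette. Lemma 1(i) and the Schur test give $\|UKU^{-1}\|\le\delta$ for $s\in\mathcal S_2$.

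**Lemma 2.** *For $\eta$ small enough and $s\in\mathcal S_j$, one has $\|UR_jU^{-1}\|\le80g^2$.*

*Proof.* Let $v$ solve $\mathcal Av=D^*u$ if $j=1$. If $j=2$, let it solve $Q\mathcal Av=QD^*u$ with $v=Qv$. Then $R_ju=Dv$. Put $w=Uv$. Since $U$ commutes with $Q$, in both cases

$$(Uw,\mathcal AU^{-1}w)=(DUw,u).\tag{11}$$

On a fine plaquette with center $c$, split $e^{\pm s\cdot(l-c)}$ into its hyperbolic cosine and sine. This gives

$$d(U^{\pm1}w)=U^{\pm1}(X\pm Y),\qquad Y(c)=\eta^{-1}\sum_{l\in\partial c}\pm\sinh\big(s\cdot(l-c)\big)\,w_l ,$$

where $X$ is the corresponding sum with $\cosh$. Each link lies in at most two fine plaquettes. The Cauchy–Schwarz inequality therefore gives, for small $\eta$,

$$\|Y\|^2\le\frac4{\eta^2}\Big(\sinh^2\frac{\eta s_0}2+\sinh^2\frac{\eta s_3}2\Big)\|w\|^2\le\frac9{10}\,jM^2\|w\|^2 .$$

Moreover, $DU^{\pm1}w=U^{\pm1}\Pi_\pm(X\pm Y)$, where $\Pi_\pm=U^{\mp1}\Pi U^{\pm1}$ has norm at most $e^{(|s_0|+|s_3|)/2}<2$.

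The operator $L$ commutes with $U$. It contributes at least $(j-1)M^2\|w\|^2/g^2$ to the left side of Eq. (11). With $N^2=\|X\|^2+\|Y\|^2$, we obtain

$$g^2(Uw,\mathcal AU^{-1}w)\ge\|X\|^2-\|Y\|^2+jM^2\|w\|^2-4g^2\delta\,\|X+Y\|\,\|X-Y\|\ge\Big(\frac19-\frac1{90}\Big)N^2=\frac{N^2}{10}.$$

The right side of Eq. (11) equals $(\Pi_+(X+Y),Uu)$, which is at most $2\sqrt2\,N\|Uu\|$. Hence $N\le20\sqrt2\,g^2\|Uu\|$, and

$$\|UDv\|=\|\Pi_-(X-Y)\|\le2\sqrt2\,N\le80g^2\|Uu\| .\qquad∎$$

The case $j=2$ gives decay in time at the rate $4M/3$. This exceeds the meson mass, and it is what will separate the meson from the rest of the spectrum.

**The infinite volume.** For $s=0$, Lemma 2 gives $\langle h;h\rangle\le80g^2\langle|\nabla_\Phi h|^2\rangle$ for real $h$. Since $\langle\Phi_P\rangle=0$, all moments of $\Phi_P$ are bounded uniformly. With $s_\mu=\pm M/2$, the lemma shows that the $(P,P')$ block of $R_1$ has norm at most $80g^2e^{-M|P-P'|/2}$. The same bounds hold for $(1-\lambda)V_\Lambda+\lambda V_{\Lambda'}$ with $0\le\lambda\le1$.

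Let $f$ be a local observable located near $x_f$, and let $\tilde f$ be its average at fixed $\Phi$. By Lemma 1(ii) and the moment bounds,

$$\|\partial_P\tilde f\|\le C_fe^{-2|P-x_f|}.\tag{12}$$

The $\lambda$ derivative of $\langle\tilde f\rangle$ is $-\langle\tilde f;V_{\Lambda'}-V_\Lambda\rangle$. By Eq. (10) and Lemma 1(iii), its modulus is at most

$$C_f\sum_{P,P'}e^{-2|P-x_f|}\,e^{-M|P-P'|/2}\,e^{-\operatorname{dist}(P',\Lambda^c)} .$$

This tends to zero as $\Lambda\uparrow\mathbb Z^4$, uniformly in $\Lambda'\supset\Lambda$. So does the change in $\tilde f$ itself. The limit therefore exists and does not depend on the sequence of boxes, so it is invariant under translations and coordinate reflections.

Now restore the transverse links in Eq. (9), and take the boxes symmetric about $x^0=0$. Given the variables in that plane, the two half-spaces are independent mirror images of each other. This proves reflection positivity and completes part (a).

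**The Dyson equation.** We invert $\mathcal A$ in blocks, separating constant vectors from vectors of mean zero. Only $D^*KD$ connects the two blocks. The Schur complement on the constant vectors is

$$g^{-2}(d^*d+M^2)+D^*\Sigma D,\qquad\Sigma=\langle K\rangle-\langle KR_2K\rangle .\tag{13}$$

By Lemma 2, for $s\in\mathcal S_2$,

$$\|U\Sigma U^{-1}\|\le\delta+80g^2\delta^2\le2\delta .\tag{14}$$

The covariance $G_{PP'}=\langle\Phi_P;\Phi_{P'}\rangle$ is the inverse of the Schur complement, placed between $D$ and $D^*$. The resolvent identity gives

$$G=G_0-G_0\Sigma G .\tag{15}$$

For general local observables put $u=\nabla_\Phi\tilde f$ and $u'=\nabla_\Phi\tilde f'$. The same block inversion gives

$$\langle f;f'\rangle=z_f\cdot Gz_{f'}+r(f,f'),\qquad z_f=\langle u-KR_2u\rangle .\tag{16}$$

Here $r(f,f')$ is $(u,R_2u')$ plus the mean of the covariance of $f$ and $f'$ at fixed $\Phi$. Equation (12) and the two lemmas imply, for all $s\in\mathcal S_2$,

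$$\|e^{s\cdot(P-x_f)}z_f\|_{\ell^2}\le C_f,\qquad|r(f,f')|\le C_{f,f'}\,e^{-s\cdot(x_{f'}-x_f)}.\tag{17}$$

If $f'=\Phi_P$, then $u'$ is constant, so $z_{f'}$ is the unit vector at $P$ and $r=0$.

All these kernels decay exponentially, uniformly in the regularization and in $\Lambda$. We may thus take limits along a subsequence, and Eqs. (14)–(17) hold on $\mathbb Z^4$.

The limiting kernels are unique, for the following reason. By Eq. (2), the Fourier transform of $G_0$ is positive almost everywhere, so $G_0$ is injective on $\ell^2$. Equation (15) shows that $G$ is injective too, and since $G$ is symmetric its range is dense. Hence Eq. (15) determines $\Sigma$, and the relation $\langle f;\Phi_P\rangle=(Gz_f)_P$ determines $z_f$. It follows that $\Sigma$ is translation invariant and even in each coordinate, and that $z_f$ and $r$ are translation covariant.

The Fourier transform of $\langle f;\tau_xf'\rangle$ in all four coordinates is therefore

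$$\hat z_f(p)\,\hat G(p)\,\hat z_{f'}(-p)+\hat r(p),\qquad\hat G=\frac{g^2\chi}{1+\sigma\chi},\tag{18}$$

where $\chi=\hat G_0/g^2$ and $\sigma=g^2\hat\Sigma$. For real $\mathbf p$, Eqs. (14) and (17) show that $\hat z_f$, $\hat r$ and $\sigma$ are analytic in $|\operatorname{Im}p_0|<4M/3$ and bounded on smaller closed strips. In this strip $|\sigma|\le\epsilon$, with $\epsilon=2g^2\delta$.

**The pole.** Write $p_\parallel=(p_0,p_3)$ and $\omega^2=p_3^2+M^2$. Equation (2) gives

$$\chi=1-M^2\sum_{k\in\mathbb Z^2}\frac{\varphi(p_\parallel+2\pi k)}{(p_\parallel+2\pi k)^2+M^2},\qquad\varphi(q)=\prod_{\mu=0,3}\frac{4\sin^2(q_\mu/2)}{q_\mu^2}.$$

Consider the region $|\operatorname{Re}p_0|\le\pi$, $0\le\operatorname{Im}p_0\le13M/10$. The denominators with $k\ne0$ have real part larger than 9, and the numerators are summable. Hence

$$\chi=\frac{B}{p_0^2+\omega^2},\qquad B=(p_0^2+\omega^2)\big(1+O(M^2)\big)-M^2\varphi(p_\parallel),\tag{19}$$

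with $B$ analytic.

Since $|p_0+i\omega|\ge M$ in this region, $|\chi|\le C$ whenever $|p_0-i\omega|\ge M/20$. We decrease $\kappa_*$ so that $|\sigma\chi|\le1/2$ there. Then $\hat G$ is analytic and bounded outside the disc $|p_0-i\omega|<M/20$.

We recover the left side of Eq. (5) by integrating Eq. (18) against $e^{ip_0t}dp_0/2\pi$ over $[-\pi,\pi]$. When the contour is moved upward, its vertical sides cancel by periodicity.

If $|p_3|>3M/4$, then $\omega>5M/4$. We can move the contour to $\operatorname{Im}p_0=6M/5$ without meeting the disc, which gives Eq. (5) with no pole term.

If $|p_3|\le3M/4$, then $\omega\le5M/4$, and the disc lies below $\operatorname{Im}p_0=13M/10$. Inside the disc,

$$\hat G=\frac{g^2B}{p_0^2+\omega^2+\sigma B}.$$

By Rouché's theorem the denominator has exactly one zero there, and it is simple. The denominator turns into its complex conjugate under $p_0\to-\bar p_0$, so the zero lies at $p_0=iE$ with $E$ real. The implicit function theorem shows that $E$ is analytic in $\mathbf p$.

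In the disc $|B|\le CM^2$, so $|E^2-\omega^2|\le C\epsilon M^2$. Equation (19) then gives, at the zero,

$$B=-M^2\big(\varphi+O(\epsilon)\big),\qquad E^2=\omega^2+\sigma B .\tag{20}$$

Here $\varphi=\varphi(iE,p_3)$ is $1+O(M^2)$ and exceeds $9/10$. For small $\kappa_*$, the residue of $\hat G$ is therefore nonzero. Moving the contour to $\operatorname{Im}p_0=13M/10$ gives Eq. (5). The coefficient $Z_{ff'}$ is a nonzero number times $\hat z_f(p)\hat z_{f'}(-p)$ at $p=(iE,\mathbf p)$. This proves part (b).

For part (c), the second term of $\Sigma$ in Eq. (13) is $O(g^2\kappa^8)$ in the norm of Eq. (14). The variance bound gives $\langle\cos(\Phi_P-\Phi_{P+e_i})\rangle=1+O(g^2)$. Lemma 1(i) then yields

$$\sigma=\frac{g^2\kappa_e^2\kappa_m^2}{8}\sum_i4\sin^2\frac{p_i}2+O\big(g^2\kappa^4(\kappa+g^2)\big).$$

Inserting this in Eq. (20) and using $g^2\le\pi M^2$, we obtain Eq. (6).

Finally, Eq. (3) contains the longitudinal fields only through differences between neighboring tubes. Hence $K$ annihilates every vector that is the same in all tubes, and by Eq. (13) so does $\Sigma$. This property passes to the limit because of Eq. (14). Thus $\sigma=0$ at $p_1=p_2=0$, where $E=\omega$ exactly. The theorem is proved. ∎

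## 5 Can this QED meson be the X17 or the E38?

The particle found above is a quark-antiquark excitation. An external potential coupled to the quark current enters Schwinger's determinant only by being added to $A^n$. Differentiating with respect to it shows that the curl of the current is proportional to $(M^2/g^2)F_{03}$, up to contact terms. The same pole therefore appears in the correlation of the current $\sum_fq_f\bar\psi_f\gamma^\mu\psi_f$.

To restore physical units, we measure charges in units of $e/3$, so that $g=e/3$. As in [4], we identify the cross section $a^2$ with $\pi R_T^2$. The energy of the meson at rest is then

$$m^2=\frac{4\alpha}{\pi R_T^2}\sum_fQ_f^2 ,\tag{21}$$

where $Q_f=q_f/3$. For $u$ and $d$ quarks in three colors, $M=ma\simeq0.22$. The physical value of $\alpha$ thus lies within the range of the theorem. With $R_T=0.4$ fm, Eq. (21) gives 61 MeV, or 35 MeV if only one color is counted.

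The theorem allows only one band. For one color, the matrix $Q_fQ_{f'}$ has the diagonal entries $1/18$ and $1/2$ in the isospin basis, which would correspond to 11 and 34 MeV. It also has the off-diagonal entry $1/6$, and its eigenvalues are $5/9$ and $0$. That only one flavor combination becomes massive is well known in (1+1)D [23]. The other combinations are massless and do not couple to the gauge field, so they lie outside the Hilbert space considered here.

Our theorem shows that the transverse dynamics neither splits the massive state nor shifts its energy at rest. Two distinct masses near 17 and 38 MeV must come from some other ingredient, such as the quark mass terms used in [4].

The quantum numbers are also fixed. The band is nondegenerate and is created by $\Phi_P$, which is odd under charge conjugation. The meson is therefore $C$-odd, and no $C$-invariant coupling to external photons lets it decay into two of them. The two-photon width estimated in [5] does not apply to this state, and the state cannot explain the diphoton signal attributed to E38 [2].

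## 6 Conclusions and Discussions

We have shown that transverse confinement by compact links and longitudinal confinement by massless quarks together produce a stable QED meson in a (3+1)D gauge theory. The reduction to a string, assumed in [5, 8], is here replaced by a proof. The Schwinger mass is exact at zero transverse momentum, the meson is separated from the rest of the gauge-field spectrum, and Eq. (6) gives its motion across the tubes. The condition on the transverse coupling does not become more severe as the longitudinal coupling is weakened.

Compactness is essential, as anticipated in [5]. Suppose that the angles are made real variables and $1-\cos F_p$ is replaced by $F_p^2/2$. The part of $\theta_{x,i}$ with zero transverse divergence then decouples from the fields $A^n$. It is a massless free field, and there is no gap at any positive values of the couplings.

The result has definite limits. For $\kappa_m>0$ it requires strong transverse coupling, and we have not computed a numerical value of $\kappa_*$. It does not include quark masses, gluons, or quark hopping between tubes. The model is not Lorentz invariant in (3+1)D, as the decrease of $E$ with transverse momentum shows. Isotropic compact QED without quarks has a Coulomb phase at weak coupling [24], so our theorem is not evidence that QED mesons occur in nature. It establishes the proposed mechanism in a regime where the transverse field is strongly coupled.

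The transverse links enter Section 4 only through their symmetries and the bounds of Lemma 1. A proof of such bounds for weakly coupled (2+1)D layers and small $\kappa_m>0$ would extend the existence of the meson to Polyakov's weak-coupling regime.
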